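\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Y}{\mathcal S_q^Y}
\newcommand{\Yt}{\mathcal S_t^Y}
\newcommand{\Sq}{\mathcal S_q}
\newcommand{\St}{\mathcal S_t}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\smallpic}[1]{\,\tikz[baseline=-.6ex,scale=.27,thick]{#1}\,}
\newcommand{\vv}{\smallpic{\draw (-1,1) to[bend left=45] (-1,-1) (1,1) to[bend right=45] (1,-1);}}
\newcommand{\hh}{\smallpic{\draw (-1,1) to[bend right=45] (1,1) (-1,-1) to[bend left=45] (1,-1);}}
\newcommand{\HH}{\smallpic{\draw (-1,1)--(-.45,0)--(-1,-1) (1,1)--(.45,0)--(1,-1) (-.45,0)--(.45,0);}}
\newcommand{\II}{\smallpic{\draw (-1,1)--(0,.45)--(1,1) (-1,-1)--(0,-.45)--(1,-1) (0,-.45)--(0,.45);}}
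\newcommand{\xx}{\smallpic{\draw (-1,-1)--(1,1) (1,-1)--(.25,-.25) (-1,1)--(-.25,.25);}}
\newcommand{\oo}{\smallpic{\draw (0,0) circle (.8);}}
\newcommand{\mono}{\smallpic{\draw (0,.4) circle (.6); \draw (0,-.2)--(0,-1);}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Frobenius homomorphism and the center in $\mathrm{PGL}_2$ skein theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Frobenius homomorphism for the $\PGL$ skein module of every oriented 3-manifold and compute it on every web. When $q^2$ has even order, it factors through a map from the classical $\SL$ skein module. We show that these maps produce all transparent combinations of webs. For every surface of finite type, we determine the kernel of the Frobenius homomorphism, and we extend the computation of the center from the torus to all such surfaces. We also find the dimension of the generic irreducible representations.
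\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kauffman bracket skein algebra $\Sq(\Sigma)$ of an oriented surface quantizes its $\SL$ character variety. At a root of unity, its structure is governed by the Frobenius homomorphism $Fr$ of Bonahon and Wong \cite{BW16}, which threads a Chebyshev polynomial along each component of a link. Frohman, Kania-Bartoszynska and L\^e used this map to determine the center and the generic representations \cite{FKL19,FKL21}.

The $\PGL$ skein module $\Y(M)$ of a 3-manifold is spanned by trivalent ribbon graphs, called webs. It is related to the Yamada and chromatic polynomials and to Langlands duality \cite{Chb06,Chb12,FK10,FK23,Jor23}. Placing the second Jones--Wenzl projector on every edge gives a map $\varphi:\Y(M)\to\Sq(M)$. Results do not transfer directly along this map, because threading is not defined at a vertex and because $\varphi$ can have a kernel.

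Higgins, Silva, Somers, Stephens, Sundar and Wokhlu \cite{HSS26} classified the polynomials whose threading along a knot is transparent in the $\PGL$ theory. They expected a Frobenius map for general $M$, and constructed it for the 3-punctured sphere and the closed torus. Ellison, Higgins, Sandey and Sylvester \cite{EHSS26} computed the center for the closed torus. In this paper, we treat all webs, all 3-manifolds and all surfaces of finite type.

\subsection{Main results}

Our only standing assumption on $q$ is that $\delta:=-(q+q^{-1})$ is nonzero, which is needed to define the theory. Let $n$ be the order of $q^2$, with $n=\infty$ if $q$ is not a root of unity. For finite $n$, put $t=q^{n^2}=\pm1$. Let $T_n$ be the Chebyshev polynomial with $T_n(\lambda+\lambda^{-1})=\lambda^n+\lambda^{-n}$. Following \cite{HSS26}, define polynomials $O_n$ and $E_n$ by
\[
O_n(x^2-1)=T_n(x)/x\quad(n\text{ odd}),\qquad E_n(x^2-1)=T_n(x)\quad(n\text{ even}).
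\]
We write $L^{[P]}$ for a framed link $L$ threaded by a polynomial $P$.

In Section \ref{sec:ribbon} we attach a skein $[F]\in\Y(M)$ to every ribbon surface $F\subset M$. Every web is an explicit linear combination of these skeins, and the Frobenius map acts on $[F]$ by threading along $\partial F$.

\begin{theorem}[Theorem \ref{thm:frob}]\label{intro:frob}
Let $n<\infty$. For every oriented 3-manifold $M$ there is a linear map $Fr^Y:\Yt(M)\to\Y(M)$ with $\varphi\circ Fr^Y=Fr\circ\varphi$, given by
\[
Fr^Y([F])=\begin{cases}[F]\cup(\partial F)^{[O_n]},& n\text{ odd},\\ (\partial F)^{[E_n]},& n\text{ even}.\end{cases}
\]
If $n$ is even, then $L\mapsto L^{[E_n]}$ defines a linear map $Fr^\vee:\St(M)\to\Y(M)$ on the Kauffman bracket skein module, and $Fr^Y=Fr^\vee\circ\varphi$. For thickened surfaces, both maps are algebra homomorphisms.
\end{theorem}

A skein in a handlebody is \emph{transparent} if other webs can pass through it, however the handlebody is embedded. The classification in \cite[Theorem 1.1]{HSS26}, which follows L\^e's for the Kauffman bracket \cite{Le15}, is the genus one case of our next result.

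\begin{theorem}[Theorem \ref{thm:transparent}]
Let $H$ be a handlebody of any genus. The transparent elements of $\Y(H)$ form the image of $Fr^Y$ if $n$ is odd, and the image of $Fr^\vee$ if $n$ is even. If $n=\infty$, they are the scalars.
\end{theorem}

A closed surface $\Sigma$ itself defines a central element $\sigma=[\Sigma]\in\Y(\Sigma)$ with $\sigma^2=1$. This element accounts for the non-injectivity found in \cite{HSS26} for the torus.

\begin{theorem}[Theorem \ref{thm:kernel}]
Let $n<\infty$ and let $\Sigma$ be a surface of finite type. Then $Fr^Y:\Yt(\Sigma)\to\Y(\Sigma)$ fails to be injective exactly when $n$ is even and $\Sigma$ is closed of positive genus. In that case its kernel is the ideal generated by $1-\sigma$.
\end{theorem}

We then determine the whole center. Theorem \ref{thm:center} gives a basis of it for every punctured surface and every closed surface of genus at least two. In the closed case the answer is as follows.

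\begin{theorem}[Corollary \ref{cor:center}]
If $\Sigma$ is closed of genus at least two, then
\[
Z(\Y(\Sigma))=\begin{cases}
\C\oplus\C\sigma,& n=\infty,\\
Fr^Y(\Yt(\Sigma)),& n\text{ odd},\\
Fr^\vee(\St(\Sigma))\oplus\sigma Fr^\vee(\St(\Sigma)),& n\text{ even}.
\end{cases}
\]
\end{theorem}

Thus for even $n$ the central characters form two copies of the character variety of $\SL$, the Langlands dual group of $\PGL$.

\begin{theorem}[Theorem \ref{thm:PI}]
Let $n<\infty$, and let $\Sigma$ have genus $g$ and $p$ punctures, with $3g-3+p>0$. Each point of a dense open subset of $\operatorname{MaxSpec}Z(\Y(\Sigma))$ is the central character of a unique irreducible representation. Its dimension is $n^{3g-3+p}$ if $n$ is odd and $2^{-g}n^{3g-3+p}$ if $n$ is even. No irreducible representation has larger dimension.
\end{theorem}

Bonahon and Liu found the same two dimensions for the Chekhov--Fock algebra of a punctured surface \cite{BL07}. We do not identify the largest such open set, nor the kernel of $Fr^Y$ for a general 3-manifold.

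\section{Preliminaries}

We fix $q^{1/2}\in\C^\times$, and for finite $n$ we put $t^{1/2}=(q^{1/2})^{n^2}$. All manifolds are oriented, and embeddings of 3-manifolds preserve orientation.

\begin{definition}
The Kauffman bracket skein module $\Sq(M)$ is the complex span of the isotopy classes of framed links in $M$, subject to
\[
\xx=q^{1/2}\vv+q^{-1/2}\hh,\qquad \oo=\delta.
\]
It is graded by $H_1(M;\Z/2)$, and $\Sq(M)_0$ denotes the part of degree zero.
\end{definition}

\begin{definition}
A \emph{web} in $M$ is a trivalent graph, possibly with vertexless loops, thickened to an embedded oriented surface. The module $\Y(M)$ is the complex span of the isotopy classes of webs, subject to
\begin{gather}
\oo=\delta^2-1,\qquad \mono=0,\label{eq:loop}\\
\HH+\delta^{-1}\vv=\II+\delta^{-1}\hh,\label{eq:IH}\\
\xx=q^2\vv+(q^{-2}-1)\hh-\delta\II.\label{eq:cross}
\end{gather}
\end{definition}

The bigon relation follows from \eqref{eq:loop} and \eqref{eq:IH}. The normalization is that of \cite{HSS26}. Namely, $\varphi$ replaces a vertex by three arcs, and an edge by two strands carrying the projector
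\begin{equation}\label{eq:JW}
\vv-\delta^{-1}\hh.
\end{equation}
To thread a polynomial along a framed knot, replace each monomial $x^k$ by $k$ parallel copies of the knot. For a link, do this on each component. By \eqref{eq:JW},
\begin{equation}\label{eq:thread}
\varphi(L^{[P(x)]})=L^{[P(x^2-1)]}.
\end{equation}

\begin{theorem}[{\cite{BW16}, \cite[Theorem 2 and Section 2]{Le15}}]\label{thm:BW}
Let $n<\infty$. For every $M$, the rule $L\mapsto L^{[T_n]}$ defines a linear map $Fr:\St(M)\to\Sq(M)$. Passing a strand through a knot threaded by $T_n$ multiplies an element of $\Sq(M)$ by $q^n=\pm1$.
\end{theorem}

Let $\Sigma=\Sigma_{g,p}$ be obtained by deleting $p$ points from a closed connected surface $\bar\Sigma$ of genus $g$. The skein modules of $\Sigma\times(0,1)$ are algebras under stacking, denoted $\Sq(\Sigma)$ and $\Y(\Sigma)$. Both equal $\C$ for the closed sphere, which we exclude from now on.

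A \emph{multicurve} is an isotopy class of closed 1-submanifolds of $\Sigma$ with no component bounding a disk. It may be empty. We write it as $\mu=\sum m_i\gamma_i$, with the $\gamma_i$ disjoint and pairwise non-isotopic and with multiplicities $m_i>0$. A curve is \emph{peripheral} if it bounds a once-punctured disk. A multicurve is \emph{essential} if it has no peripheral component, and the \emph{essential part} of a multicurve is obtained by deleting its peripheral components. The term \emph{null-homologous} always refers to homology mod $2$.

The multicurves form a basis of $\Sq(\Sigma)$, and $\Sq(\Sigma)$ is a domain \cite{PS19}. For finite $n$ it is a finite module over its center, which is a finitely generated algebra \cite{FKL19}.

\section{Ribbon Surfaces and Webs}\label{sec:ribbon}

Expanding the projectors writes $\varphi$ of a web as a sum over its subgraphs, as in the work of Fendley and Krushkal \cite{FK10,FK23}. In this section we invert this expansion inside $\Y(M)$ and obtain a basis of $\Y(\Sigma)$.

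A \emph{ribbon surface} is a compact oriented surface $F\subset M$ with no closed component. A \emph{spine} of $F$ is a graph $\Gamma\subset F$, with vertices of valence at most three and no vertexless loops, of which $F$ is a regular neighborhood. We read such a graph as an element of $\Y(M)$ by three conventions: a bivalent vertex is erased, an isolated vertex is a factor $\delta$, and a graph with a univalent vertex is zero.

\begin{definition}
Let $\Gamma$ be a spine of $F$ with edge set $\cE$. For $S\subset\cE$, let $\Gamma_S$ consist of all vertices of $\Gamma$ and the edges in $S$, and let $F_S\subset F$ be its regular neighborhood. Put
\begin{equation}\label{eq:F}
[F]=\sum_{S\subset\cE}\delta^{-|\cE\setminus S|}\,\Gamma_S\in\Y(M).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:ribbon}
The element $[F]$ does not depend on the spine. Moreover:
\begin{enumerate}[(a)]
\item $\Gamma=\sum_{S\subset\cE}(-\delta)^{-|\cE\setminus S|}[F_S]$.
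\item $\varphi([F])=\partial F$, framed by $F$.
\item Adding a disk component to $F$, or deleting an open disk from the interior of $F$, multiplies $[F]$ by $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pruning leaves and erasing bivalent vertices reduces each component of a spine to a point, a circle with one vertex, or a graph dual to an ideal triangulation. Any two ideal triangulations are related by flips \cite{Hat91}. So it suffices to check three moves.

\emph{Adding a leaf.} The terms of \eqref{eq:F} containing the new edge vanish. The other terms acquire the factor $\delta^{-1}\delta=1$.

\emph{Subdividing an edge.} Keeping both halves is the same as keeping the edge. Keeping one half gives zero. Deleting both gives the factor $\delta^{-2}\delta=\delta^{-1}$, as does deleting the edge.

\emph{Flipping an edge $e$.} After subdividing, we may assume that the four edges adjacent to $e$ are distinct. Fix which edges other than $e$ lie in $S$, and add the two terms with $e\in S$ and $e\notin S$. If $0$, $1$, $2$ or $3$ of the adjacent edges lie in $S$, the local result is respectively $\delta$, zero, an arc, or a trivalent vertex, both before and after the flip. If all four lie in $S$, the two results agree by \eqref{eq:IH}.

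Part (a) is the M\"obius inversion of \eqref{eq:F}. Our three conventions are compatible with $\varphi$, since the projector is idempotent, a trivial circle equals $\delta$, and a cap kills the projector. Expanding \eqref{eq:JW} on each edge therefore gives
\[
\varphi(\Gamma)=\sum_{S\subset\cE}(-\delta)^{-|\cE\setminus S|}\,\partial F_S,
\]
and similarly for each $\Gamma_S$. Inverting these identities gives (b).

For (c), a disk has an isolated vertex as a spine. Deleting a disk adds to the spine a stem ending in a trivial loop. The terms containing the stem vanish, since they have a monogon or a univalent vertex. The other terms contribute the factor $\delta^{-1}(\delta^2-1)+\delta^{-2}\delta=\delta$.
\end{proof}

\begin{definition}
A compact subsurface $F\subset\Sigma$ is \emph{reduced} if no component of $\partial F$ bounds a disk in $\Sigma$. We allow $F=\varnothing$. If $\Sigma$ is closed we also allow $F=\Sigma$, and we define
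\[
\sigma=[\Sigma]:=\delta^{-1}[\Sigma\setminus(\text{open disk})].
\]
\end{definition}

A \emph{shading} of a link diagram on $\Sigma$ labels its complementary regions by elements of $\Z/2$, so that the label changes across each strand and is $0$ near the punctures. A crossingless shaded diagram is the same as a compact subsurface, namely the closure of the regions labeled $1$.

Let $V$ be the vector space whose basis is the set of isotopy classes of reduced subsurfaces. The \emph{bracket} of a shaded diagram is the element of $V$ given by Kauffman's state sum, in which each state inherits the shading. Trivial circles are removed, innermost first, by relabeling the disk they bound and multiplying by $\delta$. This disk is unique because $\Sigma$ is not the sphere.

\begin{proposition}\label{prop:basis}
The elements $[F]$, for isotopy classes of reduced subsurfaces $F$, form a basis of $\Y(\Sigma)$. In this basis, $[F][F']$ is the bracket of the diagram of $\partial F$ over $\partial F'$, shaded by the sum of the two shadings.
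\end{proposition}

\begin{proof}
By \eqref{eq:cross}, crossingless webs span $\Y(\Sigma)$. By Lemma \ref{lem:ribbon}(a), so do the elements $[F]$ with $F\subset\Sigma$. An innermost trivial component of $\partial F$ can be removed by Lemma \ref{lem:ribbon}(c) or by the definition of $\sigma$. Hence the reduced subsurfaces span.

For independence we lift $\varphi$ to a map $\Phi:\Y(\Sigma)\to V$. Given a web diagram, expand its projectors. Shade each resulting diagram $\partial F_S$ by the number, mod $2$, of points of $F_S$ over a given point of $\Sigma$, and take the bracket.

Each Reidemeister move for webs and each relation \eqref{eq:loop}--\eqref{eq:cross} takes place in a disk, where $\varphi$ turns it into an identity in the Temperley--Lieb category. The same is true of sliding or duplicating a projector. After the projectors outside the disk are expanded, corresponding terms on the two sides have the same shading outside the disk. This shading extends uniquely over any tangle in the disk, compatibly with smoothing crossings and removing circles. So these identities also hold for brackets of shaded diagrams, and $\Phi$ is well defined.

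The inversion used for Lemma \ref{lem:ribbon}(b) gives $\Phi([F])=F$ for $F\ne\Sigma$, and it gives $\Phi(\delta\sigma)=\delta\Sigma$. This proves independence. The same inversion, applied to thin neighborhoods of a spine of $F$ lying over a spine of $F'$, gives the product rule. Here shrinking $F$ and $F'$ to these neighborhoods changes the shaded diagram only by Reidemeister moves. If $F$ or $F'$ is $\Sigma$, first delete a small disk from it.
\end{proof}

\begin{corollary}\label{cor:phi}
\begin{enumerate}[(a)]
\item If $p>0$, then $\varphi:\Y(\Sigma)\to\Sq(\Sigma)_0$ is an isomorphism. So is $\varphi:\Y(H)\to\Sq(H)_0$, for any finite disjoint union $H$ of handlebodies.
\item If $p=0$, then $\sigma[F]=[F]\sigma=[F^c]$, where $F^c$ is the closure of $\Sigma\setminus F$. Thus $\sigma$ is central, $\sigma^2=1\ne\sigma$, and $\ker\varphi=(1-\sigma)\Y(\Sigma)$.
\item If $p=0$ and $g\geq2$, then $[F^c]\ne[F]$ for every reduced $F$.
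\end{enumerate}
\end{corollary}

\begin{proof}
A null-homologous multicurve has one shading if $p>0$, and two complementary shadings if $p=0$. Parts (a) and (b) now follow from Proposition \ref{prop:basis} and $\varphi([F])=\partial F$, since the interior of a handlebody is a thickened punctured surface.

For (c), some component of $\Sigma\setminus\partial F$ has negative Euler characteristic. It contains a closed curve with nonzero geometric self-intersection. An isotopy from $F$ to $F^c$ would move this curve off itself, which is impossible.
\end{proof}

\begin{remark}
Injectivity of $\varphi$ for the annulus and the 3-punctured sphere is due to Chbili \cite{Chb06,Chb12}. Bases and kernels for $\Sigma_{1,0}$ and $\Sigma_{1,1}$ are in \cite{EHSS26}. The splitting of $\Y(\Sigma)$ by $\sigma=\pm1$ is in the spirit of the 1-form symmetries discussed in \cite{Jor23}.
\end{remark}

\section{Frobenius homomorphism for 3-manifolds}

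In this section we construct the maps of Theorem \ref{intro:frob}. The point is that every skein relation takes place in a handlebody, where $\varphi$ is injective.

\begin{theorem}\label{thm:frob}
Let $n<\infty$. There is a unique family of linear maps $Fr^Y:\Yt(M)\to\Y(M)$ that commutes with embeddings of 3-manifolds and satisfies $\varphi\circ Fr^Y=Fr\circ\varphi$. For every ribbon surface $F$,
\begin{equation}\label{eq:frobF}
Fr^Y([F])=\begin{cases}[F]\cup(\partial F)^{[O_n]},& n\text{ odd},\\ (\partial F)^{[E_n]},& n\text{ even},\end{cases}
\end{equation}
where $\partial F$ is framed by $F$ and pushed slightly off it.

If $n$ is even, then $L\mapsto L^{[E_n]}$ defines a linear map $Fr^\vee:\St(M)\to\Y(M)$, with $\varphi\circ Fr^\vee=Fr$ and $Fr^\vee\circ\varphi=Fr^Y$. For thickened surfaces, $Fr^Y$ and $Fr^\vee$ are algebra homomorphisms.
\end{theorem}

\begin{proof}
In this proof a handlebody may be disconnected. The map $Fr$ multiplies degrees in $H_1(H;\Z/2)$ by $n$. So for a handlebody $H$, Corollary \ref{cor:phi}(a) lets us define
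\[
f_H=\varphi^{-1}\circ Fr\circ\varphi:\Yt(H)\to\Y(H).
\]
These maps commute with embeddings of handlebodies, because $\varphi$ and $Fr$ do.

For a web $W\subset M$, choose a handlebody $H\subset M$ with $W$ in its interior, and let $Fr^Y(W)$ be the image of $f_H(W)$ in $\Y(M)$. Any two choices of $H$ contain a common regular neighborhood of $W$, so they give the same result. An ambient isotopy carries $H$ along with $W$, so the result depends only on the isotopy class of $W$.

The webs in a skein relation agree outside a ball. The union of this ball with a thin neighborhood of their common part is a handlebody $H$. The relation holds in $\Yt(H)$ and $f_H$ is linear, so $Fr^Y$ respects it. Thus $Fr^Y$ is well defined. It has the two required properties by construction, and they force this construction.

It suffices to check \eqref{eq:frobF} in the handlebody $F\times[0,1]$, after applying $\varphi$. By Lemma \ref{lem:ribbon}(b) and \eqref{eq:thread}, both sides become $(\partial F)^{[T_n]}$.

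If $n$ is even, $Fr$ maps all of $\St(H)$ into $\Sq(H)_0$. We may then repeat the construction with the maps $\varphi^{-1}\circ Fr:\St(H)\to\Y(H)$. This gives $Fr^\vee$ and the two stated identities, and \eqref{eq:thread} gives $Fr^\vee(L)=L^{[E_n]}$.

Finally, disjoint webs or links have disjoint neighborhoods. Both maps therefore respect disjoint unions, and in particular stacking.
\end{proof}

Since $t+t^{-1}=2t$, Lemma \ref{lem:ribbon}(a) gives the value on an arbitrary web.

\begin{corollary}
Let $W$ be a web, with one bivalent vertex added to each vertexless loop, and let $\cE$ be its edge set. Then
\[
Fr^Y(W)=\sum_{S\subset\cE}(2t)^{-|\cE\setminus S|}Fr^Y([F_S]),
\]
where each term is given by \eqref{eq:frobF}.
\end{corollary}

For a knot this is threading by the polynomial $P_n$ of \cite{HSS26}, which satisfies $P_n(x^2-1)=T_n(x)^2-1$.

\begin{definition}
Let $H$ be a handlebody. An element $x\in\Y(H)$ is \emph{transparent} if $x\cup W=x\cup W'$ in $\Y(M)$ whenever $H$ is embedded in the interior of a 3-manifold $M$ and $W,W'\subset M\setminus H$ are webs that are isotopic in $M$.
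\end{definition}

\begin{proposition}\label{prop:transparent}
Every $x\in\Y(H)$ in the image of $Fr^Y$ or $Fr^\vee$ is transparent.
\end{proposition}

\begin{proof}
Regard $H$ as a thin neighborhood of a graph. By general position, it suffices to treat the case where $W'$ is obtained by passing one edge of $W$ through one edge of this graph inside a ball. The union of the ball, $H$, and a thin neighborhood of $W$ is a disjoint union of handlebodies. By Corollary \ref{cor:phi}(a), we may check the identity there after applying $\varphi$.

Now $\varphi(x)$ is a linear combination of links threaded by $T_n$. Expand the projectors of $W$ outside the ball. In each term, two parallel strands pass through the same threaded strands. The signs given by Theorem \ref{thm:BW} cancel in pairs.
\end{proof}

\section{Frobenius homomorphism for surfaces}

We next describe a basis of $\Y(\Sigma)$ that is respected by the Frobenius maps. For a multicurve $\mu=\sum m_i\gamma_i$, put $T_\mu=\prod_iT_{m_i}(\gamma_i)\in\Sq(\Sigma)$. These elements form the bracelets basis of $\Sq(\Sigma)$.

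\begin{definition}
Let $\mu$ be null-homologous in $\Sigma$. If $p>0$, put $b_\mu=\varphi^{-1}(T_\mu)$. If $p=0$, choose representatives of the $\gamma_i$ and a point $x$ away from them, independently of the multiplicities. Then $\mu$ is null-homologous in $\Sigma\setminus\{x\}$, and we let $b_\mu\in\Y(\Sigma)$ be the image of $b_\mu\in\Y(\Sigma\setminus\{x\})$.
\end{definition}

In other words, we expand $T_\mu$ inside thin annuli around the $\gamma_i$ and give all terms the same shading outside these annuli. Another choice of $x$ can only replace $b_\mu$ by $\sigma b_\mu$.

The element $b_\mu$ is a basis element $[F]$ with $\partial F=\mu$, plus terms whose boundaries are proper sub-multicurves of $\mu$. By Proposition \ref{prop:basis} and Corollary \ref{cor:phi}, the following set is therefore a basis of $\Y(\Sigma)$, where $\mu$ runs over the null-homologous multicurves:
\begin{equation}\label{eq:bracelets}
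\{b_\mu\}\ \text{ if }p>0,\qquad
\{b_\mu,\sigma b_\mu\}\ \text{ if }p=0,\ g\geq2,\qquad
\{b_\mu\}\cup\{\sigma\}\ \text{ if }\Sigma=\Sigma_{1,0}.
\end{equation}
In the last case we used that the two shadings of a nonempty multicurve on the torus are isotopic.

\begin{theorem}\label{thm:kernel}
Let $n<\infty$. Then $Fr^Y(b_\mu)=b_{n\mu}$, and $Fr^Y(\sigma)=\sigma^n$ if $p=0$. The map $Fr^Y$ is injective if $p>0$ or $n$ is odd. Otherwise its kernel is $(1-\sigma)\Yt(\Sigma)\neq0$.

If $n$ is even, then $Fr^\vee(T_\mu)=b_{n\mu}$ for every multicurve $\mu$, and $Fr^\vee$ is injective.
\end{theorem}

\begin{proof}
Since $T_m\circ T_n=T_{mn}$, we have $Fr(T_\mu)=T_{n\mu}$. This gives the formulas for $Fr^Y(b_\mu)$ and $Fr^\vee(T_\mu)$ when $p>0$. They follow for $p=0$ from the embedding $\Sigma\setminus\{x\}\subset\Sigma$.

Let $p=0$ and let $F$ be the complement of a disk. Then $\partial F$ is a trivial loop, whose value as a web is $\delta^2-1$. For both parities of $n$, equation \eqref{eq:frobF} gives
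\[
Fr^Y\bigl(-(t+t^{-1})\sigma\bigr)=Fr^Y([F])=T_n(\delta)\,\sigma^n.
\]
Applying $Fr$ to a trivial loop shows that $T_n(\delta)=-(t+t^{-1})$. Hence $Fr^Y(\sigma)=\sigma^n$. The assertions about kernels can now be read off from the bases \eqref{eq:bracelets}.
\end{proof}

\begin{remark}
For a pair of pants $F$, formula \eqref{eq:F} shows that $[F]$ is the generator called $d$ in \cite{HSS26}, and \eqref{eq:frobF} becomes the formula in their Theorem 1.2. On the torus, \eqref{eq:F} shows that the element $w$ of \cite{EHSS26} is $\delta^2(1-\sigma)$. Thus $Fr^Y(w)=4(1-\sigma^n)$, which explains the constant $\alpha_n$ in \cite[Theorem 1.3]{HSS26}.
\end{remark}

\section{Centers and Transparency}\label{sec:center}

In this section we show that there are no further central or transparent elements. The strategy of comparing leading terms comes from \cite{FKL19}. We cannot quote the answer from there, since $\varphi$ is in general not surjective and, on a closed surface, kills the factor where $\sigma=-1$. We use a train track on which the leading term of a product comes from a single state, so that shadings cause no cancellation.

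\subsection{Train tracks}
In this subsection, assume that $d:=6g-6+2p>0$. Fix a complete trivalent train track $\tau\subset\Sigma$. Let $\Lambda$ be the group of integer weights on its branches that satisfy the switch conditions, and let $\Lambda^+$ be the set of nonnegative ones. We use the following standard facts \cite{PH92}.

\begin{enumerate}[(T1)]
\item The complementary regions are trigons and once-punctured monogons. The exception is $\Sigma_{1,1}$, where we take the orientable track with three branches whose complement is a punctured bigon.
\item The group $\Lambda$ has rank $d$ and contains a weight that is positive on all branches. The weights $w\in\Lambda^+$ correspond bijectively to the multicurves $\mu_w$ carried by $\tau$. These multicurves are essential.
\item Each branch is crossed by a simple closed curve $c$ that hits $\tau$ efficiently. For such a curve, the geometric intersection number is $i(c,\mu_w)=\sum_e|c\cap e|\,w(e)$, summed over the branches $e$.
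\item The projective measured laminations carried by $\tau$ contain a nonempty open set.
\end{enumerate}

Attracting laminations of pseudo-Anosov classes are dense, and the iterates of a nonempty essential multicurve converge projectively to the attracting lamination \cite{FLP}. So (T4) has the following consequence.

\begin{enumerate}[(T1),start=5]
\item For any finite set of essential multicurves, some mapping class takes all of them to multicurves carried by $\tau$.
\end{enumerate}

Choose curves $c_1,\dots,c_r$ as in (T3), allowing parallel copies, so that each branch is crossed at least twice. Put $\ell(\mu)=\sum_ji(c_j,\mu)$. Then $\ell(\mu_w)$ is a linear function of $w$ with positive coefficients. Give $[F]$ the degree $\ell(\partial F)$. This makes $\Y(\Sigma)$ a filtered algebra, because a multicurve can be put in minimal position with all the $c_j$ at once, and smoothing crossings creates no new intersections with them.

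Let $N$ be a neighborhood of $\tau$ foliated by ties transverse to the branches. Let $\pi:\tilde N\to N$ be the double cover given by the two tangent directions of $\tau$, with deck involution $\iota$. The lifted track $\tilde\tau$ is canonically oriented. A branch $e$ has two oriented lifts $e^+$ and $e^-$, and $\iota_*e^\pm=-e^\mp$. The switch conditions for $w$ say exactly that $\tilde w=\sum_ew(e)(e^++e^-)$ is a cycle. Thurston's intersection form is
\[
\omega(w,v)=\tfrac12\,\tilde w\cdot\tilde v .
\]
This description of it is classical; see \cite{BW17}.

A weight $w$ also defines a mod $2$ cycle $\sum_ew(e)e$. Let $\Lambda_0$ be the kernel of the resulting map $\Lambda\to H_1(\bar\Sigma;\Z/2)$, and put $\Lambda_0^+=\Lambda_0\cap\Lambda^+$. The map is onto by (T5). The set $\Lambda_0^+$ generates $\Lambda_0$, as we see by adding a large even multiple of a positive weight.

We say that a reduced subsurface $F$ \emph{has weight $w$} if the essential part of $\partial F$ is $\mu_w$. Such an $F$ exists exactly when $w\in\Lambda_0^+$, because the peripheral classes span the kernel of $H_1(\Sigma;\Z/2)\to H_1(\bar\Sigma;\Z/2)$.

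\begin{lemma}\label{lem:product}
If $F$ and $G$ have weights $w$ and $v$, there is a reduced subsurface $F*G$ of weight $w+v$ such that, modulo terms of lower degree,
\[
[F][G]\equiv q^{\omega(w,v)/2}[F*G],\qquad [G][F]\equiv q^{-\omega(w,v)/2}[F*G].
\]
For fixed $G$, the map $F\mapsto F*G$ is injective on isotopy classes.
\end{lemma}

\begin{proof}
Arrange that the $c_j$ meet $N$ in distinct ties. In each branch, choose a rectangle between two consecutive such ties. Draw $\mu_w$ and $\mu_v$ in $N$, transverse to the ties, with all their crossings in these rectangles. Draw the peripheral components disjointly near the punctures. The diagram meets the $c_j$ in a total of $\ell(\mu_{w+v})$ points.

Apply Proposition \ref{prop:basis}. At each crossing, exactly one smoothing remains transverse to the ties. Choosing it everywhere gives $\mu_{w+v}$, together with the peripheral components and a shading. This defines $F*G$. In any other state, the part in some rectangle is a nonempty product of Temperley--Lieb generators, so it has an arc with both ends on the same tie. This arc forms a bigon with some $c_j$, so the state has lower degree.

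Orient both strands at a crossing in the same direction along the branch. The transverse smoothing is then the oriented one, and its coefficient is $q^{\pm1/2}$ according to the sign of the crossing. Each crossing has two lifts to $\tilde N$, both of that sign. So the signs add up to $\omega(w,v)$. Reversing the order of the product reverses all signs and leaves the shaded state unchanged.

Finally, $F*G$ and $G$ determine $w$ and the peripheral components of $\partial F$. This determines $F$ if $p>0$. If $p=0$, it determines $F$ up to complement, and $F^c*G=(F*G)^c$ differs from $F*G$ by Corollary \ref{cor:phi}(c).
\end{proof}

\begin{lemma}\label{lem:lattice}
For each branch $e$ there is $v\in\Lambda_0$ with $\omega(v,w)=2w(e)$ for all $w\in\Lambda$. Consequently, if $q^{\omega(w,v)}=1$ for all $v\in\Lambda_0^+$, then $w\in n\Lambda$. For $n=\infty$ this means $w=0$.
\end{lemma}

\begin{proof}
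On $\Sigma_{1,1}$ we have $\Lambda=H_1(\bar\Sigma;\Z)$, and $\omega$ is its unimodular intersection form. So there is $u\in\Lambda$ with $\omega(u,w)=w(e)$ for all $w$, and we take $v=2u$.

In all other cases, each component of $\bar\Sigma\setminus\tau$ is a disk with an odd number of cusps. Hence $\pi$ extends to a double cover $\tilde\Sigma\to\bar\Sigma$ branched at one point in each disk. Join the branch points on the two sides of $e$, which may coincide, by an arc that meets $\tau$ once, in $e$. Let $a$ be a lift of this arc. Then $c=a-\iota_*a$ is a cycle with $\iota_*c=-c$ and $\pi_*c=0$. Since $\iota$ preserves orientation and $\iota_*\tilde w=-\tilde w$, we have
\[
c\cdot\tilde w=2\,a\cdot\tilde w=2w(e),
\]
for a suitable orientation of $a$.

The complement of $\tilde\tau$ in $\tilde\Sigma$ consists of disks. So $c$ is homologous to a cycle $c'=\sum_f(x_ff^++y_ff^-)$ in $\tilde\tau$, where $f$ runs over the branches of $\tau$. Put $v(f)=x_f+y_f$. Then $\tilde v=c'-\iota_*c'$ is a cycle homologous to $2c$. Thus $v\in\Lambda$ and $\omega(v,w)=c\cdot\tilde w=2w(e)$. Moreover $\sum_fv(f)f$ is congruent mod $2$ to $\pi_*c'$, which is homologous to $\pi_*c=0$. So $v\in\Lambda_0$.

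Since $\Lambda_0^+$ generates $\Lambda_0$, the hypothesis of the second assertion gives $q^{2w(e)}=1$ for every branch $e$. This says that $w\in n\Lambda$.
\end{proof}

\subsection{Central and transparent elements}
Call a multicurve \emph{$n$-divisible} if all its multiplicities are divisible by $n$. For $n=\infty$, only the empty multicurve is $n$-divisible.

\begin{theorem}\label{thm:center}
Suppose that $p>0$ or $g\geq2$. The center of $\Y(\Sigma)$ has as a basis the elements $b_\mu$, together with the elements $\sigma b_\mu$ if $p=0$, where $\mu$ is null-homologous and its essential part is $n$-divisible.
\end{theorem}

\begin{proof}
We first check that these elements are central. Let $p>0$. Peripheral curves are central in $\Sq(\Sigma)$. If the essential part of $\mu$ is $n\nu$, then $T_\mu$ is $Fr(T_\nu)$ times a polynomial in peripheral curves. A null-homologous multicurve crosses any closed curve an even number of times, so it commutes with $T_\mu$ by Theorem \ref{thm:BW}. By Corollary \ref{cor:phi}(a), $b_\mu$ is central. The case $p=0$ follows, since $\Y(\Sigma\setminus\{x\})\to\Y(\Sigma)$ is onto and $\sigma$ is central.

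If $g=0$ and $p\leq3$, every curve is peripheral and we are done. So let $d>0$, and suppose that the center is larger than claimed. Subtracting the known central elements, we find a nonzero central $z$ whose expansion in the basis \eqref{eq:bracelets} involves no $n$-divisible essential part. Mapping classes permute this basis and preserve multiplicities. So by (T5) we may assume that all essential parts occurring in $z$ are carried by $\tau$.

Let $\sum_Fz_F[F]$, with all $z_F\ne0$, be the part of $z$ of top degree, and let $w_F$ be the weight of $F$. Deleting a carried curve from a multicurve strictly lowers $\ell$. Hence each $\mu_{w_F}$ is the essential part of a multicurve in the expansion of $z$ in the basis \eqref{eq:bracelets}. In particular, it is not $n$-divisible.

Let $v\in\Lambda_0^+$, and choose $G$ of weight $v$. By Lemma \ref{lem:product}, the top degree part of the identity $z[G]-[G]z=0$ is
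\[
\sum_Fz_F\bigl(q^{\omega(w_F,v)/2}-q^{-\omega(w_F,v)/2}\bigr)[F*G]=0.
\]
The $[F*G]$ are distinct basis elements, so $q^{\omega(w_F,v)}=1$. This holds for all $v\in\Lambda_0^+$, so $w_F\in n\Lambda$ by Lemma \ref{lem:lattice}. Then $\mu_{w_F}$ is $n$-divisible, a contradiction.
\end{proof}

\begin{corollary}\label{cor:center}
Let $\Sigma$ be closed of genus at least two. The center of $\Y(\Sigma)$ is $\C\oplus\C\sigma$ if $n=\infty$. It is $Fr^Y(\Yt(\Sigma))\cong\Yt(\Sigma)$ if $n$ is odd. If $n$ is even, it is
\[
Fr^\vee(\St(\Sigma))\oplus\sigma Fr^\vee(\St(\Sigma))\cong\St(\Sigma)\times\St(\Sigma).
\]
\end{corollary}

\begin{proof}
If $n$ is odd, $n\nu$ is null-homologous exactly when $\nu$ is. If $n$ is even, $n\nu$ is always null-homologous. Now combine Theorems \ref{thm:kernel} and \ref{thm:center}.
\end{proof}

For even $n$ we have $t^{1/2}=(-1)^{n/2}$, so $\St(\Sigma)$ is isomorphic to the coordinate ring of the $\SL(\C)$ character variety \cite{Bar99,PS19}.

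\begin{theorem}\label{thm:transparent}
Let $H$ be a connected handlebody. An element of $\Y(H)$ is transparent if and only if it lies in the image of $Fr^Y$ for odd $n$, in the image of $Fr^\vee$ for even $n$, or in $\C\varnothing$ for $n=\infty$.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{prop:transparent}. For the other, we may assume that $H$ has genus $h\geq1$. Write $H=P\times[0,1]$, where $P$ is planar with $h+1$ boundary circles. Glue a one-holed torus to each of these circles to obtain a closed surface $\Sigma$ of genus $h+1$. No component of $\Sigma\setminus P$ is a disk or an annulus. So distinct multicurves of $P$ remain distinct multicurves of $\Sigma$, with the same multiplicities. The map $\Y(P)\to\Y(\Sigma)$ sends $b_\mu$ to $b_\mu$ or $\sigma b_\mu$.

Let $x\in\Y(H)$ be transparent, and place $H$ in the middle of the thickening of $\Sigma$. A web above $H$ is isotopic to its copy below $H$, so the image of $x$ is central. Since $\Sigma$ has no peripheral curves, Theorem \ref{thm:center} shows that $x$ is a combination of elements $b_\mu$ with $\mu$ itself $n$-divisible. By Theorem \ref{thm:kernel}, applied to the interior of $P$, these elements span the stated subspace.
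\end{proof}

\section{Representations at roots of unity}

In this section we assume that $n<\infty$ and $d=6g-6+2p>0$. Let $R=\Y(\Sigma)$ if $p>0$. If $p=0$, then $\Y(\Sigma)$ is the product of the two algebras $\Y(\Sigma)/(\sigma\mp1)$, and we let $R$ be either one. Recall that if a domain is a finite module over its center, then its rank over the center is a square $D^2$, and $D$ is called its PI degree.

\begin{theorem}\label{thm:PI}
The algebra $R$ is a finitely generated domain and a finite module over its center. Its PI degree is
\[
D=\begin{cases}n^{3g-3+p},&n\text{ odd},\\ 2^{-g}n^{3g-3+p},&n\text{ even}.\end{cases}
\]
Every irreducible representation of $R$ has dimension at most $D$. Each point of a dense open subset of $\operatorname{MaxSpec}Z(R)$ is the central character of a unique irreducible representation, and this representation has dimension $D$.
\end{theorem}

\begin{proof}
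By the unicity theorem \cite[Theorem 1]{FKL19}, the last two sentences hold for any finitely generated prime $\C$-algebra that is finite over its center and has PI degree $D$. We prove the other assertions in three steps.

\medskip\noindent\textbf{Step 1}: Finiteness and integrality.

Let $p>0$. The finite group $J=H^1(\Sigma;\Z/2)$ acts on $\Sq(\Sigma)$ by signs, with invariants $\Sq(\Sigma)_0\cong R$. The center $Z'$ of $\Sq(\Sigma)$ is finitely generated. Hence $(Z')^J$ is finitely generated and $Z'$ is finite over it. So $\Sq(\Sigma)$ and its submodule $R$ are finite over the central Noetherian subalgebra $(Z')^J$. Both finiteness properties follow. They pass to the case $p=0$, where $R$ is a quotient of $\Y(\Sigma_{g,1})$.

If $p=0$, put $K=\C$. If $p>0$, let $K$ be the fraction field of the central subalgebra spanned by the $[F]$ whose boundary components are all peripheral. Then $R$ embeds in its localization $R_K$, which is a filtered $K$-algebra. It has a $K$-basis indexed by the essential multicurves that are null-homologous in $\bar\Sigma$, obtained by choosing one $[F]$ with each such essential part.

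Let $x_w$, for $w\in\Lambda_0^+$, be the image in the associated graded algebra of the basis element indexed by $\mu_w$. By Lemma \ref{lem:product},
\[
x_wx_v\in K^\times x_{w+v},\qquad x_wx_v=q^{\omega(w,v)}x_vx_w.
\]
So the $x_w$ span a subalgebra $Q$, which is a domain because $\Lambda$ can be totally ordered. By (T5), any two nonzero elements of $R$ can be moved by a mapping class so that their top degree parts lie in $Q$. Their product is therefore nonzero, and $R$ is a domain. Let $D'$ be its PI degree, which is also that of $R_K$.

\medskip\noindent\textbf{Step 2}: $D'\geq D$.

Every multilinear identity of $R_K$ holds in its associated graded algebra, and hence in $Q$. So $Q$ has rank at most $D'^2$ over its center \cite[Chapter 13]{MR}. By Lemma \ref{lem:lattice}, this center lies in the span of the $x_w$ with $w\in n\Lambda$. Thus elements $x_w$ from distinct cosets of $\Lambda_0\cap n\Lambda$ are independent over the center. Each coset in $\Lambda_0$ meets $\Lambda_0^+$, so
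\[
D'^2\geq[\Lambda_0:\Lambda_0\cap n\Lambda].
\]
Recall that $\Lambda/\Lambda_0\cong(\Z/2)^{2g}$. If $n$ is odd, then $\Lambda_0\cap n\Lambda=n\Lambda_0$ and the index is $n^d$. If $n$ is even, then $n\Lambda\subset\Lambda_0$ and the index is $4^{-g}n^d$. In both cases it equals $D^2$.

\medskip\noindent\textbf{Step 3}: $D'\leq D$.

We compare growth rates, as in \cite{FKL21}. Enlarge the family of curves defining $\ell$ so that it fills $\Sigma$. The new $\ell$ still defines an algebra filtration. Let $a(k)$ be the number of essential multicurves with $\ell\leq k$, and let $a_h(k)$ count those of class $h\in H_1(\bar\Sigma;\Z/2)$. Essential multicurves are the integral points of the $d$-dimensional space of measured laminations, on which $\ell$ is continuous, homogeneous and proper. Hence $a(k)\sim Ck^d$ for some $C>0$.

Consider the domain $\Sq(\Sigma)$ over the field of rational functions in the peripheral curves. Multiplication by a fixed multicurve of class $h-h'$ is injective and raises degrees by a bounded amount. So there is a constant $c$ with $a_{h'}(k)\leq a_h(k+c)$ for all $h,h',k$. It follows that $a_0(k)\sim4^{-g}Ck^d$.

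Choose $D'^2$ elements of $R_K$ that are independent over its center, all of degree at most some $c'$. Let $s(k)$ be $a_0(k/n)$ for odd $n$ and $a(k/n)$ for even $n$. Theorem \ref{thm:center} provides $s(k)$ central elements of degree at most $k$ that are independent over $K$. Multiplying the two families gives $D'^2s(k)\leq a_0(k+c')$. As $k\to\infty$, we obtain $D'^2\leq n^d$ for odd $n$ and $D'^2\leq4^{-g}n^d$ for even $n$.
\end{proof}

\end{document}
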